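# A short proof that robust Challenge the Champ seeding is hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar, Chaudhary, Gupta, Jain and Seetharaman proved that the best worst-case value of a Challenge the Champ seeding is NP-hard to approximate within a factor $1/n_p^{1-\varepsilon}$ for every $\varepsilon>1/2$, where $n_p$ is the number of popular players. We give a short proof of this theorem. It rests on one lemma, which describes one bad outcome for each seeding. The only outside fact used is the NP-completeness of the directed two disjoint paths problem. The same construction strengthens their two additive hardness theorems and gives hardness for a constant number of popular players.

## 1. The problem and the results

An instance consists of players, each *popular* or *unpopular*, and a winning probability for each pair. Matches are independent. We draw an *arc* $u\to v$ if $u$ defeats $v$ with probability 1. A match between two players not joined by an arc is *uncertain*, and either of them can win it. All paths in this paper are directed and simple.

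A *seeding* $\sigma$ is an ordering of the players, fixed in advance. The first player is the initial champion. Each later player in turn challenges the current champion. The winner is the new champion and the loser is eliminated.

A *run* of $\sigma$ is a sequence of match results that has positive probability, that is, one that respects the arcs. Its *value* is the number of matches won by popular players. The *value not at risk*, $\mathrm{VnaR}(\sigma)$, is the least value of a run of $\sigma$. We write $\mathrm{OPT}=\max_\sigma \mathrm{VnaR}(\sigma)$.

As noted in [1], $\mathrm{VnaR}(\sigma)$ can be computed in polynomial time. Indeed, it is a shortest-path length in the acyclic graph whose nodes are the pairs (position in $\sigma$, current champion). The edges are the possible match results, with length 1 if the winner is popular and 0 otherwise.

Let $n_p$ be the number of popular players. Let $n_u$ be the number of unpopular players that receive an arc from some popular player.

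### Previous results

Bhaskar, Chaudhary, Gupta, Jain and Seetharaman [1] introduced this problem. They observed that $\mathrm{OPT}\le n_p+n_u-1$ and that a $1/n_p$-approximation is easy. Their main theorem is the following.

**Theorem 1** ([1, Theorem 1.4]). *Fix $1/2<\varepsilon\le 1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds a seeding $\sigma$ with*
$$\mathrm{VnaR}(\sigma)\ \ge\ \mathrm{OPT}/n_p^{1-\varepsilon}.$$
*This holds even if the guarantee is required only on instances with $\mathrm{OPT}=n_p+n_u-1$.*

With a separate reduction and analysis, they also rule out two additive errors:

- $n_p^{1-\varepsilon}/(1+\alpha)$, for fixed $0<\varepsilon\le1$ and $\alpha>0$, assuming $\mathrm P\ne\mathrm{NP}$ [1, Theorem 1.2];
- $n_p/(f(n_p)\log^2 n_p)$, for polynomial-time computable nondecreasing $f\in\omega(1)$, assuming the Exponential Time Hypothesis (ETH) [1, Theorem 1.3].

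The only earlier proof of Theorem 1 that I know is the one in [1, §2.2]. It starts from the inapproximability of longest paths in Hamiltonian digraphs, due to Björklund, Husfeldt and Khanna [2]. It then extracts a long path from a good seeding, using six lemmas and two claims about clean, tagged and low-scoring blocks of an arborescence.

### What is new

We prove Theorem 1 in full, including the restriction to $\mathrm{OPT}=n_p+n_u-1$. The proof is simpler in two independent ways.

1. The structural analysis of a seeding is replaced by one explicit run and a direct count (Lemma 2).
2. No inapproximability theorem is used. The gap comes from joining copies of a two disjoint paths instance in series.

The same proof gives two stronger statements. Additive error $4n_p$ is NP-hard, which implies both additive theorems of [1] and removes the need for ETH (Corollary 3). The ratio $3/\sqrt{n_p}$ is NP-hard even when $n_p$ is any fixed square that is at least 9 (Corollary 4).

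The gadget that gives a popular player many private unpopular opponents is from [1]. Creating a gap from many copies of a two disjoint paths instance is a known idea, used in more elaborate arrangements in [2] and [4].

## 2. The gap lemma

Let $q\ge 2$ and $d$ be positive integers. A *$(q,d)$-instance* has the following form.

- The popular players form the *core*. There are at most $d$ of them, with arbitrary arcs among them.
- Exactly $q^2$ core players are designated as *stars*.
- The unpopular players are called *fans*, and each star has $d$ fans of its own. The only arc incident with a fan is the arc to it from its star.

Thus $n_u=q^2d$, and **a fan can defeat anyone except its own star**.

**Lemma 2.** *In a $(q,d)$-instance:*

*(a) If some path in the core contains all the stars, then $\mathrm{OPT}=n_p+n_u-1\ge q^2d$.*

*(b) If no path contains three stars, then $\mathrm{OPT}<3qd$.*

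**Proof.** (a) Seed the path in reverse order, placing the fans of each star immediately after that star. Put the remaining core players at the end. Each player of the path defeats the previous one, and each star defeats its fans. The remaining matches are between core players. So all $n_p+n_u-1$ matches have popular winners in every run.

(b) Fix a seeding. Call a fan *early* if it comes before its star, and *late* otherwise. Cut the seeding into $q$ consecutive blocks, each containing exactly $qd$ fans. A match belongs to the block of its challenger. Call a block *crowded* if it contains late fans of at least three different stars.

Consider the following run.

1. Before the first crowded block, or throughout if there is none, **the challenger wins every uncertain match.**
2. From the start of the first crowded block, **the champion wins every uncertain match**, until some late fan $x$ is about to challenge a champion other than its own star.
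3. From then on, **$x$ wins every match.**

Phase 3 is possible. The star of $x$ has entered and is not the champion, so it has been eliminated, and $x$ can defeat anyone else.

Phase 2 ends within the first crowded block. Otherwise every late fan of that block meets its own star, so three different stars are champions during Phase 2. But in Phase 2 each new champion has an arc to the previous one. The champions of this phase, read in reverse order, would then form a path containing three stars.

Now count the matches with a popular winner.

- At most $d$ matches in total have a core player as challenger.
- In Phase 1, an early fan wins its challenge, because its star has not yet entered. A block of Phase 1 is not crowded, so it contains at most $2d$ late fans. Hence fan challengers account for at most $2d$ popular wins in each such block.
- In the first crowded block, fan challengers account for at most $qd$ popular wins.
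- After that block, the unpopular player $x$ wins every match.

If there is a crowded block, the total is at most $d+2d(q-1)+qd=(3q-1)d$. If there is none, it is at most $d+2dq\le(3q-1)d$, since $q\ge2$. ∎

## 3. Proof of Theorem 1

We use the following classical result.

**Fact** (Fortune, Hopcroft and Wyllie [3]). *Given a digraph and four distinct vertices $s,a,b,t$, it is NP-complete to decide whether there are vertex-disjoint paths from $s$ to $a$ and from $b$ to $t$.*

**The construction.** Take an input of this problem. Delete all loops and subdivide every arc, so that there are no opposite arcs. Add a new vertex $z$ with arcs $a\to z\to b$. Call the result $D$, and let $m$ be its number of vertices. The input is a yes-instance exactly when $D$ has a path from $s$ to $t$ through $z$.

For an integer $q\ge2$, take $q^2$ disjoint copies of $D$. Write $s_i,z_i,t_i$ for the vertices $s,z,t$ of the $i$-th copy, and add the arcs $t_i\to s_{i+1}$ for $1\le i<q^2$. This digraph is the core, and the $z_i$ are the stars. Give each star $d=q^2m$ fans. Every pair of players not joined by an arc has winning probability $1/2$.

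This is a $(q,d)$-instance with $n_p=d=q^2m$, and its size is polynomial in $q$ and $m$.

**Yes-instances.** The $s_i$–$t_i$ paths through $z_i$ concatenate into a path containing all the stars. By Lemma 2(a),
$$\mathrm{OPT}=n_p+n_u-1\ \ge\ q^2d. \tag{1}$$

**No-instances.** Suppose a path visits three stars, and let $z_j$ be the middle one. Fans have no outgoing arcs, and the only arcs between copies are the arcs $t_i\to s_{i+1}$. So the path enters copy $j$ at $s_j$, passes through $z_j$, and leaves at $t_j$, staying in that copy in between. This is impossible in a no-instance. By Lemma 2(b),
$$\mathrm{OPT}<3qd. \tag{2}$$

**The choice of $q$.** Fix an integer $c\ge 1/(2\varepsilon-1)$ and take $q=(3m)^c$, which is polynomial in $m$. Then $q^{2\varepsilon-1}\ge 3m$, so
$$n_p^{1-\varepsilon}=q^{2-2\varepsilon}m^{1-\varepsilon}\le \frac{qm}{q^{2\varepsilon-1}}\le\frac q3 .$$

Suppose an algorithm as in Theorem 1 exists. Run it on the constructed instance for its polynomial time bound. Accept if and only if it returns a seeding $\sigma$ with $\mathrm{VnaR}(\sigma)\ge 3qd$, which we can test in polynomial time.

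On a yes-instance, (1) shows that the guarantee applies and gives $\mathrm{VnaR}(\sigma)\ge q^2d/(q/3)=3qd$. On a no-instance, (2) shows that no such seeding exists. Hence $\mathrm P=\mathrm{NP}$. ∎

## 4. Two stronger consequences

**Corollary 3.** *Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds a seeding with $\mathrm{VnaR}(\sigma)\ge\mathrm{OPT}-4n_p$, even on instances with $\mathrm{OPT}=n_p+n_u-1$.*

**Proof.** Take $q=4$ in the construction, and recall that $n_p=d$. On a yes-instance the algorithm reaches at least $16d-4d=12d$, by (1). On a no-instance no seeding does, by (2). ∎

Adding isolated vertices to $D$ makes $n_p$ exceed any given constant. For large $n_p$, the errors in Theorems 1.2 and 1.3 of [1] are below $4n_p$. So both theorems follow from $\mathrm P\ne\mathrm{NP}$ alone.

**Corollary 4.** *Fix an integer $q\ge3$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a seeding with $\mathrm{VnaR}(\sigma)\ge (3/\sqrt{n_p})\,\mathrm{OPT}$ on every instance with exactly $n_p=q^2$ popular players. In particular, finding an optimal seeding is NP-hard with nine popular players.*

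**Proof.** Use the same construction, but declare only the stars popular. No run increases in value, so (2) still holds. On a yes-instance, the stars still defeat all $q^2d$ fans in the seeding of Lemma 2(a). So $\mathrm{OPT}\ge q^2d$, and the algorithm reaches at least $(3/q)\,q^2d=3qd$. ∎

Corollary 4 does not claim the restriction $\mathrm{OPT}=n_p+n_u-1$. The conclusion of [1] asks for parameters that make the problem fixed-parameter tractable. The corollary shows that $n_p$ is not one, unless $\mathrm P=\mathrm{NP}$.

## 5. Remarks

Neither remark is needed for the results above.

**The same run analyses the original reduction.** In [1, §2.2] the core is a Hamiltonian digraph, every core player is a star, and $d=n_p^2$. Given an integer $1\le L\le n_p$, cut a seeding into $q=\lceil\sqrt{n_p/L}\,\rceil$ blocks with at most $\lceil n_pd/q\rceil$ fans each. Call a block crowded if it has late fans of more than $L$ stars. The proof of Lemma 2(b) shows that either Phase 2 traces a path through more than $L$ stars, or
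$$\mathrm{VnaR}(\sigma)\le n_p+qLd+\lceil n_pd/q\rceil=O\big(d\sqrt{n_pL}\big).$$
So a seeding with $\mathrm{VnaR}(\sigma)\ge n_p^{\varepsilon}d$ yields, in polynomial time, a path with $\Omega(n_p^{2\varepsilon-1})$ vertices. This is what [1] needs in order to apply [2]. The first simplification therefore does not depend on our change of starting problem.

**The bound in Lemma 2(b) is tight up to a constant factor.** Let the core consist of $q$ disjoint groups, each a centre with arcs to $q-1$ leaves. Make all $q^2$ core players stars, with $d\ge q^2$ fans each. No path contains three stars. Seed the groups one after another, each in this order: the fans of the leaves, the leaves, the centre, the fans of the centre.

Consider a group that is either the first or starts with a popular champion. If that champion defeats all the fans of the leaves, the run already has value at least $(q-1)d$. Otherwise one of those fans is champion when the leaves begin to enter. It loses to a leaf, at the latest to its own star. The centre then becomes champion and defeats its $d$ fans, so the next group starts with a popular champion. By induction, every run has value at least $(q-1)d$.
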